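\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Po}{\mathcal{P}_o^n}
\newcommand{\Tn}{\mathcal{T}_o^n}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\lin}{\operatorname{lin}}
\numberwithin{equation}{section}

\begin{document}
\title[$L_p$ Minkowski valuations]{A short classification of $L_p$ Minkowski valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Leng classified, without regularity assumptions, the $\sln$ covariant $L_p$ Minkowski valuations on polytopes for $1\le p<\infty$ and the $\sln$ contravariant ones for $p=\infty$. We give a short, self-contained proof of these results, including the exceptional case $n=3$, $p=1$. Their remaining statement, on covariant valuations for $p=\infty$, is false as it stands. We give a counterexample and show that their list consists exactly of the monotone valuations.
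\end{abstract}

\subjclass[2020]{52A20, 52B45}
\keywords{$L_p$ Minkowski valuation, function-valued valuation, normal fan, $\sln$ contravariant, $\sln$ covariant}
\maketitle

\section{Introduction}

Throughout, $n\ge3$. Write $\Ko$ for the compact convex subsets of $\R^n$ that contain the origin $o$, $\Po$ for the polytopes among them, and $\Tn$ for the simplices of any dimension with a vertex at $o$. Square brackets denote convex hulls, and $h_K(x)=\max_{y\in K}x\cdot y$ is the support function of $K$. The \emph{$L_p$ sum} on $\Ko$ is given by $h_{K+_pL}^p=h_K^p+h_L^p$ for $1\le p<\infty$, and by $K+_\infty L=[K,L]$. We call $Z:\Po\to\Ko$ an \emph{$L_p$ Minkowski valuation} if
\[
Z(K\cup L)+_pZ(K\cap L)=ZK+_pZL
\]
for all $K,L\in\Po$ with convex union; the prefix $L_1$ is omitted. It is \emph{$\sln$ covariant} if $Z(\phi P)=\phi ZP$, and \emph{$\sln$ contravariant} if $Z(\phi P)=\phi^{-t}ZP$, for all $P\in\Po$ and $\phi\in\sln$.

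For finite $p$, the homogeneous valuations of both kinds were studied by Ludwig \cite{Lud}. Haberl \cite{Hab} and Parapatits \cite{ParA,ParB} removed homogeneity. They settled the contravariant case, and also the covariant case under the assumption of continuity at a segment. Li and Leng \cite[Theorems 1.3--1.7]{LL} treated the cases that were left. We give a short proof of four of these five theorems, exactly as stated there, and correct the other one.

The \emph{asymmetric $L_\infty$ projection body} $\hat\Pi_\infty^+P$ is the convex hull of $o$ and all $u$ such that the hyperplane $\{y:u\cdot y=1\}$ contains an $(n-1)$-dimensional face of $P$. Put $\hat\Pi_\infty^-P=-\hat\Pi_\infty^+P$.

\begin{thm}[Li and Leng \cite{LL}]\label{A}
The $\sln$ contravariant $L_\infty$ Minkowski valuations on $\Po$ are precisely the maps
\[
P\mapsto c_1\hat\Pi_\infty^+P+_\infty c_2\hat\Pi_\infty^-P,\qquad c_1,c_2\ge0.
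\]
\end{thm}

Call $Z:\Po\to\Ko$ \emph{standard} if there are numbers $0=a_0\le a_1\le\dots\le a_n$ and $0=b_0\le b_1\le\dots\le b_n$ with
\begin{equation}\label{std}
ZP=[a_dP,-b_dP],\qquad d=\dim P.
\end{equation}
According to \cite[Theorem 1.4]{LL}, all $\sln$ covariant $L_\infty$ Minkowski valuations are standard. This is not so. Counting a polytope among its own faces, let $SP$ be the convex hull of $o$ and the $(n-1)$-dimensional faces of $P$ that contain $o$. Call $Z$ \emph{monotone} if $P\subset Q$ implies $ZP\subset ZQ$.

\begin{thm}\label{B}
{\rm(a)} The map $S$ is an $\sln$ covariant $L_\infty$ Minkowski valuation on $\Po$ that is not standard.

{\rm(b)} Every $\sln$ covariant $L_\infty$ Minkowski valuation $Z$ on $\Po$ agrees on $\Tn$ with a standard map. With the constants of that map,
\begin{equation}\label{weak}
[ZP,a_{d-1}P,-b_{d-1}P]=[a_dP,-b_dP]
\end{equation}
for all $P\in\Po$ of dimension $d\ge1$.

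{\rm(c)} The standard maps are precisely the monotone $\sln$ covariant $L_\infty$ Minkowski valuations on $\Po$.
\end{thm}

We do not determine all the non-monotone valuations.

For finite $p$ no correction is needed. With $r_+=\max\{r,0\}$, the \emph{asymmetric $L_p$ moment bodies} of \cite{Lud} are given by $h_{M_p^\pm P}(x)^p=\int_P(\pm x\cdot y)_+^p\,dy$.

\begin{thm}[Li and Leng \cite{LL}]\label{C}
Suppose that $1<p<\infty$, or that $p=1$ and $n\ge4$. The $\sln$ covariant $L_p$ Minkowski valuations on $\Po$ are precisely the maps
\[
P\mapsto c_1M_p^+P+_pc_2M_p^-P+_pc_3P+_pc_4(-P),\qquad c_1,\dots,c_4\ge0.
\]
\end{thm}

To describe the last case, let
\[
\Eu_pP=\sum_{F\ni o}(-1)^{\dim F}h_F^p,
\]
summed over the faces $F$ of $P$ that contain $o$. Given $a_1,a_2,b_1,b_2$, put $\alpha=a_2-a_1$, $\beta=b_2-b_1$ and
\begin{equation}\label{Phi}
\Phi_pP=a_2h_P^p+b_2h_{-P}^p+\alpha\,\Eu_pP+\beta\,\Eu_p(-P).
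\end{equation}

\begin{thm}[Li and Leng \cite{LL}]\label{D}
Let $n=3$. If
\begin{equation}\label{cone}
a_1,b_1\ge0,\qquad 0\le a_2-a_1\le b_2,\qquad 0\le b_2-b_1\le a_2,
\end{equation}
then, for each $P\in\mathcal P_o^3$, $\Phi_1P$ is the support function of a body $D_{a_1,a_2,b_1,b_2}P\in\mathcal K_o^3$. The $\operatorname{SL}(3)$ covariant Minkowski valuations on $\mathcal P_o^3$ are precisely the maps
\[
P\mapsto c_1M_1^+P+c_2M_1^-P+D_{a_1,a_2,b_1,b_2}P
\]
with $c_1,c_2\ge0$ and \eqref{cone}.
\end{thm}

The proofs in \cite{LL} rely on the classification of simple valuations from \cite{Hab,ParB}, the inclusion-exclusion principle, the $L_p$ projection bodies and two theorems on Minkowski summands. They also need a long case analysis of faces to show that $\Phi_p$ is a valuation. Li \cite{Li} later obtained the function-valued part within a more general classification. There the valuation property is proved by sorting faces relative to a hyperplane and applying the extension theorem for weak valuations.

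None of these tools is needed here. We write $\Eu_p$ as a sum over the cells of a normal fan, in which every summand is a valuation by itself. One uniqueness lemma covers sums and maxima in every dimension $d\le n$. The exceptional valuations disappear for $n\ge4$ because adding an edge through $o$ to a simplex reverses the sign of $\Eu_p$. Their convexity for $n=3$ is checked locally, one edge at a time.

Several ideas come from earlier work. The splitting of a simplex and the induction on nonzero coordinates are from \cite{Lud,Hab,ParB}, and are also used in \cite{LL,Li}. The outline of Section~\ref{s3}, the planar step in Section~\ref{s4}, and the test polytopes and the count of coefficients in Section~\ref{s5} are adapted from \cite{LL}. The form \eqref{Phi} follows \cite{Li}. Alternating sums of a valuation over all faces were studied by Sallee \cite{Sal}, and we count cells as in Lawrence's proof of Euler's relation \cite{Law}.

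\section{Preliminaries and Notation}\label{s2}

We use only basic facts on support functions and polytopes, for which see \cite{Sch}. Let $e_1,\dots,e_n$ be the standard basis, $\R^d=\lin\{e_1,\dots,e_d\}$, $T^d=[o,e_1,\dots,e_d]$ and $r\vee s=\max\{r,s\}$. The faces of a polytope $P$ are the sets $F(P,u)=\{y\in P:u\cdot y=h_P(u)\}$, $u\in\R^n$. The first three lemmas are well known.

\begin{lem}\label{faces}
Let $K$, $L$ and $K\cup L$ be nonempty convex polytopes, and let $u\in\R^n$.
\begin{enumerate}
\item[(i)] If neither of $K,L$ contains the other, then $\dim K=\dim L=\dim(K\cup L)$.
\item[(ii)] If $h_K(u)<h_L(u)$, then $F(K\cap L,u)=F(K,u)$ and $F(K\cup L,u)=F(L,u)$.
\item[(iii)] If $h_K(u)=h_L(u)$, then $F(K\cap L,u)$ and $F(K\cup L,u)$ are the intersection and the union of $F(K,u)$ and $F(L,u)$.
\end{enumerate}
In particular, $h_{K\cup L}^p+h_{K\cap L}^p=h_K^p+h_L^p$ if $K,L\in\Po$.
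\end{lem}

\begin{proof}
In (i), $K\setminus L$ and $L\setminus K$ are nonempty and open in $K\cup L$. In (ii) and (iii), the claims on $K\cup L$ are clear. Take $y\in F(K,u)$ and $z\in F(L,u)$, so that $[y,z]\subset K\cup L$. In (ii), this segment meets $K$ only at $y$, so $y\in L$ because $L$ is closed. In (iii), it meets $K\cap L$ because it is connected. The claims on $K\cap L$ follow.
\end{proof}

Let $P\in\Po$ have dimension $d\ge1$. A hyperplane $H$ through $o$ with points of $P$ strictly on both sides \emph{cuts} $P$ into two $d$-dimensional pieces $P^+,P^-\in\Po$, and $\dim(P\cap H)=d-1$. Let $\oplus$ stand for $+$ or $\vee$. A map $\Psi:\Po\to C(\R^n)$ is \emph{$\oplus$-additive in dimension $d$} if $\Psi P=\Psi P^+\oplus\Psi P^-$ for all such cuts.

\begin{lem}\label{dissect}
Two maps that are $\oplus$-additive in dimension $d$ and agree on the $d$-simplices in $\Tn$ agree on all $d$-dimensional $P\in\Po$.
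\end{lem}

\begin{proof}
Triangulate the $(d-1)$-dimensional faces of $P$ that miss $o$, and join them to $o$. This dissects $P$ into $d$-simplices $T_1,\dots,T_m\in\Tn$. Each $T_i$ is the intersection of $P$ with finitely many half-spaces bounded by hyperplanes through $o$. Cut $P$ by all these hyperplanes in turn, leaving a piece whole if it lies on one side. Each final piece lies in exactly one $T_i$, and those in $T_i$ arise by cutting $T_i$ in the same way. So $\Psi P=\Psi T_1\oplus\dots\oplus\Psi T_m$ for either of the two maps $\Psi$.
\end{proof}

\begin{lem}\label{cauchy}
Let $g:(0,\infty)\to\R$ satisfy
\begin{equation}\label{ceq}
g(V+V')=g(V)\oplus g(V'),\qquad V,V'>0.
\end{equation}
If $\oplus=\vee$, then $g$ is constant. If $\oplus=+$ and $g$ is bounded below, then $g(V)=cV$ with $c\ge0$.
\end{lem}

\begin{proof}
In the first case $g$ is nondecreasing and $g(2V)=g(V)$. In the second, $g(V)=g(kV)/k$ for all positive integers $k$, so $g\ge0$. Thus $g$ is nondecreasing, and $g(V)=g(1)V$ for rational $V$.
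\end{proof}

Let $T=[o,v_1,\dots,v_d]$ be a $d$-simplex and $w=\lambda v_i+(1-\lambda)v_j$, where $i\ne j$ and $0<\lambda<1$. Replacing $v_i$ by $w$, or $v_j$ by $w$, gives the two pieces of a cut. We call this \emph{splitting the edge} $[v_i,v_j]$ at $w$. If $d=n$, the two replacements multiply $\det(v_1,\dots,v_n)$ by $\lambda$ and $1-\lambda$, respectively. The \emph{height vector} of $x\in\R^n$ with respect to $T$ is $(x\cdot v_1,\dots,x\cdot v_d)$; every vector of $\R^d$ occurs in this way.

Call $\Psi:\Po\to C(\R^n)$ \emph{covariant} if $\Psi(\phi P)(x)=\Psi P(\phi^tx)$ for $\phi\in\sln$. For each $d\ge1$, such a map has a \emph{profile} $f:(0,\infty)\times\R^d\to\R$, continuous in the second argument, with
\begin{equation}\label{profile}
\Psi[o,v_1,\dots,v_d](x)=f(V;x\cdot v_1,\dots,x\cdot v_d).
\end{equation}
If $d=n$, the vertices are ordered so that $V=\det(v_1,\dots,v_n)>0$. If $d<n$, then $f$ does not depend on $V$.

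Indeed, for $d=n$ take $f(V;t)=\Psi(V^{1/n}T^n)(V^{-1/n}t)$ and use the map $e_i\mapsto V^{-1/n}v_i$. For $d<n$, some $\phi\in\sln$ has $\phi e_i=v_i$ for $i\le d$. So we only need $\Psi T^d(x',x'')$ to be independent of $x''$, where $(x',x'')\in\R^d\times\R^{n-d}$. The shears that fix $\R^d$ pointwise give $\Psi T^d(x',x'')=\Psi T^d(x',x''+Ax')$ for every matrix $A$. This suffices for $x'\ne o$, and continuity covers $x'=o$.

Reordering the vertices, by an even permutation if $d=n$, shows that $f(V;se_k)$ does not depend on $k$. The next lemma says that these values control $f$.

\begin{lem}\label{key}
Let $\Psi$ be covariant and $\oplus$-additive in dimension $d$, with profile $f$ in that dimension. If $\oplus=\vee$, assume $f\ge0$.
\begin{enumerate}
\item[(i)] If $d\ge3$, the functions $V\mapsto f(V;\pm e_1)$ satisfy \eqref{ceq}.
\item[(ii)] Let $I$ be an interval containing $0$. If $f(V;se_1)=0$ for all $V>0$ and $s\in I$, then $f=0$ on $(0,\infty)\times I^d$.
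\end{enumerate}
\end{lem}

\begin{proof}
Fix all heights except the $i$th and $j$th, and display only these two. Splitting $[v_i,v_j]$ gives
\begin{equation}\label{split}
f(V;r,s)=f(\lambda V;m,s)\oplus f((1-\lambda)V;r,m),\qquad m=\lambda r+(1-\lambda)s.
\end{equation}
For $(i,j)=(2,3)$ and the height vector $\pm e_1$, this is (i).

Call a height vector \emph{null} if $f$ vanishes there for all $V$. If $m$ lies strictly between $r$ and $s$ and two of $(r,s)$, $(m,s)$, $(r,m)$ are null, then so is the third, by \eqref{split}. We show that $t\in I^d$ is null by induction on the number of its nonzero entries. If there is at most one, this is the hypothesis. Otherwise let $r,s$ be two of them. By induction, $(r,0)$, $(0,r)$, $(s,0)$ and $(0,s)$ are null. If $r\ne s$, then one of $0,r,s$ lies strictly between the other two, and we use, respectively, the triple
\[
(r,s),(0,s),(r,0);\qquad (0,s),(r,s),(0,r);\qquad (r,0),(s,0),(r,s).
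\]
In each case $(r,s)$ is null. The case $r=s$ follows by continuity.
\end{proof}

\section{$\sln$ contravariant $L_\infty$ Minkowski valuations}\label{s3}

\begin{lem}\label{facets}
The maps $\hat\Pi_\infty^\pm$ and $S$ are $L_\infty$ Minkowski valuations. The former are $\sln$ contravariant, and the latter is $\sln$ covariant.
\end{lem}

\begin{proof}
The behavior under $\sln$ is clear from the definitions. For $u\ne o$ and $c\ge0$, let $\sigma_{u,c}P=F(P,u)$ if $h_P(u)=c$ and $\dim F(P,u)=n-1$, and let $\sigma_{u,c}P=\emptyset$ otherwise. If $K\cup L$ is convex, then
\[
\sigma_{u,c}(K\cup L)\cup\sigma_{u,c}(K\cap L)=\sigma_{u,c}K\cup\sigma_{u,c}L.
\]
Indeed, by Lemma \ref{faces} the two sides have the same terms, unless $h_K(u)=h_L(u)$ and neither of $F(K,u),F(L,u)$ contains the other. In that case these faces have the same dimension as their union $F(K\cup L,u)$, so both sides equal this union or both are empty. It remains to note that
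\[
\hat\Pi_\infty^+P=[o,\,u:\sigma_{u,1}P\ne\emptyset],\qquad SP=[o,\,\sigma_{u,0}P:u\ne o].\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Sufficiency follows from Lemma \ref{facets}. Conversely, let $Z$ be an $\sln$ contravariant $L_\infty$ Minkowski valuation, so that
\begin{equation}\label{contra}
h_{Z(\phi P)}(\phi x)=h_{ZP}(x),\qquad\phi\in\sln.
\end{equation}

If $\dim P\le n-2$ and $x\notin\lin P$, some $\phi\in\sln$ fixes $P$ and doubles $x$. Hence $h_{ZP}(x)=0$, and $h_{ZP}=0$ by continuity. So $P\mapsto h_{ZP}$ is $\vee$-additive in dimension $n-1$. Let $T\in\Tn$ have that dimension and $x\notin\lin T$, and split an edge of $T$ at its midpoint. Each half is $\phi T$ for some $\phi\in\sln$ with $\phi x=2x$. Thus $h_{ZT}(x)=\frac12h_{ZT}(x)$, and again $h_{ZT}=0$. By Lemma \ref{dissect}, $ZP=\{o\}$ whenever $\dim P<n$. Hence $P\mapsto h_{ZP}$ is $\vee$-additive in dimension $n$.

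Now let $T=[o,v_1,\dots,v_n]$. As $n\ge3$, the group $\sln$ is transitive on such simplices of a given volume with one marked nonzero vertex. So $h_{ZT}(v_i)$ depends only on the volume of $T$. Splitting an edge that avoids $v_i$ gives \eqref{ceq} with $\oplus=\vee$. Therefore $h_{ZT}(v_i)$ is a constant $c_1\ge0$, and likewise $h_{ZT}(-v_i)$ is a constant $c_2\ge0$.

For $j\ne i$ and $s>0$, replace $v_i$ by $w=v_i+s(v_i-v_j)$ to get a simplex $T'$. Splitting its edge $[w,v_j]$ at $v_i$ yields $T$ as one piece, so
\[
h_{ZT}(w)\le h_{ZT'}(w)=c_1.
\]
Divide by $s$ and let $s\to\infty$. We get $h_{ZT}(v_i-v_j)\le0$ for all $i\ne j$. Hence $ZT\subset\R u$, where $u\cdot v_1=\dots=u\cdot v_n=1$, and so $ZT=[c_1u,-c_2u]$. Since $\hat\Pi_\infty^+T=[o,u]$, Lemma \ref{dissect} completes the proof.
\end{proof}

\section{$\sln$ covariant $L_\infty$ Minkowski valuations}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
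(a) By Lemma \ref{facets}, $S$ is an $\sln$ covariant $L_\infty$ Minkowski valuation. It is not standard, because $ST^n=T^n$ while $S([-1,1]^n)=\{o\}$.

(b) The body $Z\{o\}$ is $\sln$ invariant and hence equals $\{o\}$. Starting from $a_0=b_0=0$, we construct $a_d,b_d$ and prove both claims by induction on $d$. Write $W_dP=[a_dP,-b_dP]$ and $YP=[ZP,W_{d-1}P]$. If $H$ cuts a $d$-dimensional $P$, the induction hypothesis gives $Z(P\cap H)\subset W_{d-1}P$. Hence
\[
YP=[ZP,Z(P\cap H),W_{d-1}P]=[ZP^+,ZP^-,W_{d-1}P]=[YP^+,YP^-].
\]
So $P\mapsto h_{YP}$ is covariant and $\vee$-additive in dimension $d$. Let $f$ be its profile. The numbers
\[
a_d=f(V;e_1)\ge a_{d-1},\qquad b_d=f(V;-e_1)\ge b_{d-1}
\]
do not depend on $V$; for $d=n$ this follows from Lemmas \ref{key}(i) and \ref{cauchy}.

For $M\ge0$, apply Lemma \ref{key}(ii) to $P\mapsto(h_{YP}-M)_+$ and $I=\{s:a_ds\vee(-b_ds)\le M\}$. It gives $f(V;t)\le M$ on $I^d$. Therefore $f(V;t)\le\max_i\,(a_dt_i\vee(-b_dt_i))$ for all $t$, that is, $YT\subset W_dT$ for every $d$-simplex $T=[o,v_1,\dots,v_d]$. If $x$ has height vector $e_k$, then $h_{YT}(x)=a_d$. For $a_d>0$, the only point $y\in W_dT$ with $x\cdot y=a_d$ is $a_dv_k$. So $a_dv_k\in YT$, which is trivial for $a_d=0$. Likewise $-b_dv_k\in YT$. Thus $YT=W_dT$, and Lemma \ref{dissect} gives \eqref{weak}.

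Let $g$ be the profile of $P\mapsto h_{ZP}$ in dimension $d$. Since $ZT\subset W_dT$, the same argument gives $ZT=W_dT$ once $g(V;e_1)=a_d$ and $g(V;-e_1)=b_d$. Passing to $-Z$ reduces the second equality to the first. As $g(V;e_1)\vee a_{d-1}=a_d$, we only need $g(V;e_1)\ge a_{d-1}$.

For $d=1$ this is trivial. For $d\ge3$, splitting $[v_2,v_3]$ at its midpoint gives, by induction, $g(2V;e_1)\vee a_{d-1}=g(V;e_1)$. For $d=2$, omit $V$ and put $c=g(1,0)=g(0,1)$. Splitting $[v_1,v_2]$ gives
\[
c\vee\lambda a_1=\lambda c\vee g(1,\lambda),\qquad 0<\lambda<1.
\]
If $c<a_1$, then $g(1,\lambda)=\lambda a_1$ for $c/a_1<\lambda<1$. But $g$ is sublinear, so $\lambda\mapsto g(1,\lambda)$ has slope at most $g(0,1)=c$, a contradiction.

(c) A standard map $Z$ is monotone and $\sln$ covariant. The valuation identity is trivial for nested $K,L$. Otherwise Lemma \ref{faces}(i) gives $Z(K\cup L)=[ZK,ZL]$, and this set contains $Z(K\cap L)$. Conversely, let $Z$ in (b) be monotone and $\dim P=d\ge1$. Then $ZP\subset W_dP$ by \eqref{weak}. Moreover, $P$ is a union of $d$-simplices $T\in\Tn$, and $W_dT=ZT\subset ZP$ for each of them. So $ZP=W_dP$.
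\end{proof}

The proof of \cite[Theorem 1.4]{LL} breaks down in its last paragraph. There $Z(K\cup L)=[ZK,ZL]$ is deduced from $Z(K\cap L)\subset ZK\cap ZL$, whereas one needs $Z(K\cap L)\subset Z(K\cup L)$. For $Z=S$, this fails when $K,L$ are the two halves of $[-1,1]^n$.

\section{$\sln$ covariant $L_p$ Minkowski valuations and function-valued valuations}\label{s5}

From now on $1\le p<\infty$. Valuations with values in $C(\R^n)$ are understood with respect to pointwise addition.

\begin{lem}\label{euler}
The map $\Eu_p$ is a covariant valuation. Hence so is $\Phi_p$, for all real $a_1,a_2,b_1,b_2$.
\end{lem}

\begin{proof}
Covariance is clear. For $u\in\R^n$, let $\psi_uP=h_{F(P,u)}^p$ if $h_P(u)=0$, that is, if $o\in F(P,u)$. Let $\psi_uP=0$ otherwise. By Lemma \ref{faces}, $\psi_u$ is a valuation on $\Po$.

Fix $K,L\in\Po$ with convex union, and let $P$ be any of $K$, $L$, $K\cup L$, $K\cap L$. Consider the hyperplanes $(v-w)^\perp$, where $v\ne w$ run over the vertices of all four polytopes. They partition $\R^n$ into relatively open convex cells $C$, and $F(P,\cdot)$ is constant on each cell. For a face $F$ of $P$, the set $N=\{u:F(P,u)=F\}$ is thus a union of cells. It is a relatively open convex cone of dimension $n-\dim F$, and
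\[
\sum_{C\subset N}(-1)^{\dim C}=(-1)^{\dim N}.
\]
To see this, insert the hyperplanes one at a time: a piece of $N$ of dimension $k$ either stays whole or splits into pieces of dimensions $k$, $k$ and $k-1$. Choosing a point $u_C$ in each cell, we obtain
\[
\Eu_pP=\sum_C(-1)^{n-\dim C}\psi_{u_C}P
\]
for all four polytopes. The right side is a valuation in $P$.
\end{proof}

Next we compute the profile of $\Eu_p$. The faces through $o$ of $[o,v_1,\dots,v_d]$ correspond to the subsets $J$ of $\{1,\dots,d\}$. Let $t_k$ be the least height, and pair each $J\not\ni k$ with $J\cup\{k\}$. All pairs with $J\ne\emptyset$ cancel, which leaves $-(t_k)_+^p$. So $\Phi_p$ has the profile
\begin{equation}\label{simplex}
a_2\max_i(t_i)_+^p-\alpha\min_i(t_i)_+^p+b_2\max_i(-t_i)_+^p-\beta\min_i(-t_i)_+^p.
\end{equation}
Its values at $e_1$ and $-e_1$ are $a_1$ and $b_1$ if $d=1$, and $a_2$ and $b_2$ if $d\ge2$.

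\begin{lem}\label{rep}
For every $\sln$ covariant $L_p$ Minkowski valuation $Z$ on $\Po$, there are $a_1,a_2,b_1,b_2,c_1,c_2\ge0$ with
\begin{equation}\label{repeq}
h_{ZP}^p=c_1h_{M_p^+P}^p+c_2h_{M_p^-P}^p+\Phi_pP,\qquad P\in\Po.
\end{equation}
\end{lem}

\begin{proof}
Set $a_d=h_{ZT^d}(e_1)^p$ and $b_d=h_{ZT^d}(-e_1)^p$ for $d=1,2$. Then $\Psi P=h_{ZP}^p-\Phi_pP$ is a covariant valuation with positively $p$-homogeneous values, and $\Psi\{o\}=0$. Suppose that $\Psi$ vanishes in dimensions below $d$. Then it is $+$-additive in dimension $d$; let $f$ be its profile there.

Let $d<n$. If $d\le2$, then $f(V;\pm e_1)=0$ by the choice of constants. If $d\ge3$, the same holds, since these functions of $V$ are constant and, by Lemma \ref{key}(i), additive. By homogeneity and Lemmas \ref{key}(ii) and \ref{dissect}, $\Psi$ vanishes in dimension $d$.

We thus reach $d=n$. Here $f(V;e_1)\ge-a_2$ and $f(V;-e_1)\ge-b_2$, so both are nonnegative multiples of $V$ by Lemmas \ref{key}(i) and \ref{cauchy}. The covariant valuation $P\mapsto h_{M_p^\pm P}^p$ vanishes in dimensions below $n$. Its profile $V\int_{T^n}(\pm t\cdot y)_+^p\,dy$ is a positive multiple of $V$ at $t=\pm e_1$ and is zero at $t=\mp e_1$. So for suitable $c_1,c_2\ge0$, the profile of
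\[
P\mapsto\Psi P-c_1h_{M_p^+P}^p-c_2h_{M_p^-P}^p
\]
vanishes at $e_1$ and $-e_1$. By homogeneity and Lemmas \ref{key}(ii) and \ref{dissect}, this map is zero.
\end{proof}

\begin{lem}\label{const}
The constants in Lemma \ref{rep} satisfy \eqref{cone}. If $p>1$ or $n\ge4$, then $\alpha=\beta=0$.
\end{lem}

\begin{proof}
The moment terms in \eqref{repeq} are homogeneous of degree $n+p$ in $P$. Hence $\Phi_pP=\lim_{s\to0^+}s^{-p}h_{Z(sP)}^p$ is a convex function. Replacing $x$ by $-x$ exchanges the $a$'s and the $b$'s, so it suffices to treat $\alpha$.

For $r,s\in[0,1]$, \eqref{simplex} gives
\[
\Phi_pT^3(e_1+re_2+se_3)=a_2-\alpha\min\{r,s\}^p.
\]
Comparing $(r,s)=(1,0)$ and $(0,1)$ with their midpoint, we find $\alpha\ge0$.

If $n\ge4$, consider the simplex $Q=[T^3,-e_4,e_4]$. Its faces through $o$ are the sets $[F,-e_4,e_4]$, where $F$ is a face of $T^3$ through $o$. Such a set has dimension $\dim F+1$, and its support function agrees with $h_F$ on $\R^3$. So $\Eu_pQ=-\Eu_pT^3$ on $\R^3$, and
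\[
\Phi_pQ(e_1+re_2+se_3)=a_2+\alpha\min\{r,s\}^p.
\]
The same comparison now gives $\alpha\le0$.

Finally, $\Phi_pT^2(e_1+se_2)$ equals $a_2+b_2|s|^p$ for $s\le0$ and $a_2-\alpha s^p$ for $0\le s\le1$. If $p>1$, convexity on $[0,1]$ gives $\alpha\le0$. If $p=1$, convexity at $0$ gives $\alpha\le b_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
The listed maps are $\sln$ covariant $L_p$ Minkowski valuations, by Lemma \ref{faces} and the additivity of the integral. Conversely, Lemmas \ref{rep} and \ref{const} give \eqref{repeq} with $\Phi_pP=a_2h_P^p+b_2h_{-P}^p$. The required constants are the $p$th roots of $c_1,c_2,a_2,b_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
By Lemmas \ref{euler}--\ref{const}, it only remains to show that under \eqref{cone} the positively homogeneous, piecewise linear function $\Phi_1P$ is nonnegative and convex. If $\dim P\le1$, it equals $a_1h_P+b_1h_{-P}$. Otherwise
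\begin{equation}\label{three}
\Phi_1P=a_1h_P+b_1h_{-P}+\sum_F(\alpha h_F+\beta h_{-F})-\sum_E(\alpha h_E+\beta h_{-E}).
\end{equation}
Here $E$ runs over the edges of $P$ through $o$, and $F$ over the two-dimensional faces through $o$, with $F=P$ counted twice if $\dim P=2$. Each $E$ lies in two of the $F$, and each $F$ contains at most two of the $E$. Hence $\sum_Eh_E\le\sum_Fh_F$, and $\Phi_1P\ge0$.

Distinct edges $E$ span distinct lines, so the planes $E^\perp$ meet one another in finitely many lines. By continuity, it suffices to prove convexity along the lines that avoid these. On such a line, it suffices to find for each point $x$ a minorant of $\Phi_1P$ that is convex near $x$ and agrees with $\Phi_1P$ at $x$. The functions $h_{\pm E}$ are locally linear off $E^\perp$. So we may assume that $x\in E^\perp$ for exactly one $E$.

Let $F,F'$ be the two faces containing $E$. They generate two half-planes bounded by $\lin E$, whose convex hull contains $P$. The function $y\mapsto x\cdot y$ does not change sign on either half-plane. Up to exchanging $F$ and $F'$, there are three cases:
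\[
\begin{array}{c|c|c|l}
\text{on }F&\text{on }F'&\text{terms vanishing at }x&\text{sum $\gamma$ of their coefficients}\\ \hline
\le0&\le0&h_P,\ h_F,\ h_{F'}&a_1+2\alpha=\alpha+a_2\\
\le0&\ge0&h_F,\ h_{-F'}&\alpha+\beta\\
\ge0&\ge0&h_{-P},\ h_{-F},\ h_{-F'}&b_1+2\beta=b_2+\beta
\end{array}
\]
In each case $\gamma\ge\alpha+\beta$ by \eqref{cone}. Every listed term is bounded below by $h_E$ or by $h_{-E}$, with equality at $x$. Substitute these bounds in \eqref{three}. Since $h_E-h_{-E}$ is linear, the resulting minorant is, near $x$, the sum of a convex function and $(\gamma-\alpha-\beta)h_E$. It is therefore convex near $x$, as required.
\end{proof}

\end{document}
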